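# Single Vortices from the Lowest Doublet of the Quantum XY Ferromagnet

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schliemann and Mertens proposed vortex-like superpositions of exact eigenstates for the quantum XY ferromagnet on open triangular and square samples. Symmetry fixes the vorticity of such states only on the central plaquette. We prove, for every spin length and sample size, that the lowest level with rotational quantum number $\pm1$ is a single doublet. Its superposition with the ground state has exactly one vortex, and every other plaquette has vorticity zero at all times. The excitation energy is bounded independently of the sample size, as had been conjectured. On the square lattice it is at most of order $1/R$ for a sample of width $R$. The proofs use a basis in which the Hamiltonian has no sign problem even for states that are odd under a mirror.

## 1 Introduction

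Vortices control the Kosterlitz–Thouless transition of planar magnets [1], and their classical dynamics is well studied [2]. Less is known when the spins are quantum operators. The energy eigenstates are then unknown, and it is not evident that any low-lying combination of them shows the spin pattern of one vortex.

Schliemann and Mertens [3] combined three eigenstates with suitable quantum numbers and obtained states with a harmonic time dependence. Symmetry forces a vortex on the central plaquette, but it does not fix the pattern elsewhere, and an arbitrary choice of eigenstates does not give a single vortex. For a six-site cluster they found numerically that the choice of lowest energy does. They also argued, without proof, that its energy should stay finite in an infinite system.

Later constructions do not settle these questions. The multi-magnon vortices of [4] are not eigenstates and have a complicated time evolution. Planar product eigenstates exist on special graphs [5], but in the XY ferromagnet they are degenerate with the fully polarized state and so have extensive excitation energy.

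Here we prove the following for all spin lengths $S$ and all sample sizes.

* The lowest level with rotational quantum number $\pm1$ is a single doublet. The resulting spin pattern vanishes nowhere and contains exactly one vortex. This holds in essentially every magnetization sector.
* The excitation energy of the states of [3] is at most $2(z+1)S(2S+1)J$, where $z$ is the coordination number and $J$ the exchange constant.
* On the square lattice this energy is at most $C_SJ/R$ for a sample of width $R$, and hence tends to zero.

The first result comes from a Perron–Frobenius argument for excited states. Its starting point is Ginibre's use of sums and differences of duplicated variables [6]. For $S=1/2$, a basis that makes such variables nonnegative was given in [7]. Related reflection inequalities are due to Messager and Miracle-Solé [8] for classical spins and to Heeney, Lis, Ryan and Ueltschi [9] for the spin-1/2 XY model. Those inequalities give weak signs of correlation functions. We need a nondegenerate level and strict signs, for arbitrary $S$ and for mirrors that pass through both sites and bonds.

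Goldstone bounds of order $1/R$ are known when long-range order is available [10–12]. That order is obtained from reflection positivity [13–15], which requires periodic boundaries. We show that order on the much shorter length $\sqrt R$ suffices, and we establish it in open samples.

Section 2 defines the model. Section 3 introduces the mirror basis, which is applied to vortices in section 4. Section 5 treats their energy.

## 2 The model

We set $\hbar=1$ and consider

$$H=-J\sum_{\langle xy\rangle}\left(S^1_xS^1_y+S^2_xS^2_y\right),\qquad J>0, \tag{1}$$

with each nearest-neighbour bond counted once. The sample $\Lambda$ consists of $N$ sites of the triangular or square lattice, with open boundaries. It is invariant under the dihedral group $D_q$ of a plaquette centred at the origin, where $q=3$ or $4$.

By *mirrors* we mean the three symmetry axes of the triangular sample, or the two axes parallel to the bonds of the square sample. They divide the plane into six or four sectors. We choose coordinates so that one mirror is $x_1=0$. The image of $x$ in this mirror is $\bar x$, and $\Lambda_+=\{x\in\Lambda:x_1>0\}$.

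We assume that $\Lambda$ and $\Lambda_+$ are connected and that $\Lambda$ contains the twelve sites nearest to the origin. The six-site triangle of [3] is admitted as well. No bond lies along the mirror, and every bond crossing it has the form $x\bar x$. On the triangular lattice the mirror also contains sites.

As in [3], let $\varphi_x=\arg\langle S^+_x\rangle$. The vorticity of a closed lattice path is

$$\nu=\frac1{2\pi}\sum_{x\to y}(\varphi_y-\varphi_x), \tag{2}$$

with each difference taken in $[-\pi,\pi)$.

Eigenstates are labelled by the eigenvalue $M$ of $S^3_{\rm tot}$ and by the rotational quantum number $m$, defined modulo $q$. The spin flip $F$ commutes with $H$ and exchanges $S^+_x$ with $S^-_x$. By the Perron–Frobenius theorem, each sector $M$ has a unique lowest state $\psi_M$. It is strictly positive in the $S^3$ basis and invariant under $D_q$. Also $F\psi_0=\psi_0$.

For integer $SN$, the state $\psi_0$ is a ground state of $H$ (compare [16]). To see this, let $|\theta\rangle$ be the product state with all spins at angle $\theta$ in the plane. Take the basis in which $S^2$ is diagonal and $S^1$ is nonnegative. There $e^{-\tau H}$ has nonnegative entries, and so does $|\theta\rangle$ for $|\theta|\le\pi/2$. Hence

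$$\langle-\theta/2|e^{-\tau H}|\theta/2\rangle=\sum_M w_M(\tau)e^{-iM\theta}\ge0\qquad(|\theta|\le\pi),$$

which implies $w_M\le w_0$. Since $|\theta=0\rangle$ overlaps with every $\psi_M$, the claim follows as $\tau\to\infty$.

## 3 A basis adapted to the mirror

For $x\in\Lambda_+$ define

$$T^\pm_x=S^\pm_x-S^\pm_{\bar x},\qquad T^3_x=S^3_x+S^3_{\bar x},\qquad K^\pm_x=S^\pm_x+S^\pm_{\bar x}. \tag{3}$$

The operator $\vec T_x$ is an angular momentum. It is the sum of the spin at $x$ and the spin at $\bar x$ rotated by $\pi$ about the 3-axis. The $K^\pm_x$ are components of the difference of these two spins. In the standard coupled basis $|j,\mu\rangle$, with $j=0,\dots,2S$, one has [17]

$$\begin{aligned}
T^-|j,\mu\rangle&=\sqrt{(j+\mu)(j-\mu+1)}\;|j,\mu-1\rangle,\\
K^-|j,\mu\rangle&=c_{j+1}\sqrt{(j-\mu+1)(j-\mu+2)}\;|j+1,\mu-1\rangle\\
&\quad-c_j\sqrt{(j+\mu)(j+\mu-1)}\;|j-1,\mu-1\rangle .
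\end{aligned} \tag{4}$$

Here $c_j=[((2S+1)^2-j^2)/(4j^2-1)]^{1/2}$ for $j\ge1$, and $c_0=0$.

The mirror commutes with $\vec T^{\,2}$, $T^3$ and $K^\pm$, and it reverses the sign of $T^\pm$. Starting from the even state $|2S,2S\rangle$, equation (4) shows that $|j,\mu\rangle$ has mirror parity $(-1)^{j+\mu}$.

Take the product of these pair states and of $S^3$ eigenstates on the mirror sites. Let $n$ be the number of odd pairs, so that the total parity is $(-1)^n$. Multiply the product by

$$(-1)^{\lfloor n/2\rfloor}\prod_{x\in\Lambda_+}(-1)^{\lfloor(j_x+\mu_x)/2\rfloor}. \tag{5}$$

We call the result the *mirror basis*.

The operator $K^-_x$ preserves $n$, and the second factor in (5) removes the minus sign in (4). Thus $K^\pm_x$ is nonnegative.

For $T^-_x$, the second factor gives the sign $+$ on an odd pair, where $n\to n-1$, and the sign $-$ on an even pair, where $n\to n+1$. The first factor turns both into the sign $(-1)^{n+1}$. Taking adjoints as well, we obtain the sign rule

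$$\begin{aligned}
&T^-_x\ge0,\quad T^+_x\le0&&\text{on odd states},\\
&T^-_x\le0,\quad T^+_x\ge0&&\text{on even states},
\end{aligned} \tag{6}$$

where the inequalities refer to matrix elements. In particular $T^+_xT^-_y$ is nonnegative for all $x,y$.

Combining each bond with its image gives

$$\begin{aligned}
-\frac{4H}{J}={}&\sum_{\langle xy\rangle\subset\Lambda_+}\left(K^+_xK^-_y+T^+_xT^-_y+{\rm h.c.}\right)
+2\sum_{\langle xc\rangle}\left(K^+_xS^-_c+{\rm h.c.}\right)\\
&+\sum_{\langle x\bar x\rangle}\left(K^+_xK^-_x-T^+_xT^-_x\right),
\end{aligned} \tag{7}$$

where $c$ runs over mirror sites. The only negative term, $-T^+_xT^-_x$, is diagonal. This is the reason for coupling the spins to $\vec T$ rather than to their ordinary sum. Hence **all off-diagonal elements of $H$ in the mirror basis are nonpositive**, in both parity sectors.

We next show that $H$ connects all odd basis states with a given $M>0$. The method is a sliding-token argument, as in Tasaki's treatment of Nagaoka ferromagnetism [18].

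Represent $|j,\mu\rangle$ by $2S$ tokens placed on the site $x$:

* $\lfloor(j+\mu)/2\rfloor$ tokens $+$ and $\lfloor(j-\mu)/2\rfloor$ tokens $-$, which we call *charged*;
* $2S-j$ tokens $t$, and one token $s$ if $j+\mu$ is odd, which we call *neutral*.

By (4), $K^-$ changes $+\to t$ or $t\to-$. The operator $T^-$ changes $s\to-$ if an $s$ is present, and $+\to s$ otherwise. The off-diagonal terms of (7) cannot cancel, so they allow the following reversible moves.

(a) A neutral and a charged token on neighbouring sites are exchanged, provided no site receives a second $s$.

(b) Two equal neutral tokens on neighbouring sites become $+$ and $-$, in either order. In particular, neighbouring tokens $+$ and $-$ can be exchanged by way of $tt$.

(c) Next to a mirror site $c$, a token moves one step along the sequence $-,t,+$, while $S^3_c$ changes by one unit in the opposite direction.

Consider a class of odd configurations connected by these moves. We leave the six-site triangle to the end.

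*(i) The class contains a configuration with a charged token.* On the square lattice this follows from $M>0$. On the triangular lattice, $\Lambda_+$ contains two neighbouring sites that are both adjacent to the mirror site of the central plaquette. If one of them carries a $t$, then (c) applies in at least one direction. Otherwise one of them carries a charged token, or both carry an $s$ and (b) applies.

*(ii) The class contains a configuration with one $s$ and at most one $t$.* Choose a configuration with the least number $k$ of neutral tokens. By (i) it has a charged token. Regard each site as $2S$ slots. Since $\Lambda_+$ is connected, moves (a) can bring the neutral tokens to any prescribed set of $k$ slots. The proviso in (a) never interferes, because two neighbouring tokens $s$ could be removed by (b), contrary to minimality.

The site $x_*\in\Lambda_+$ of the central plaquette (either one on the square lattice) has three neighbours in $\Lambda_+$. If $k\ge3$, put neutral tokens on these three neighbours and a charged token on $x_*$. Two of the three are equal. Moving one of them to $x_*$ allows (b), a contradiction. Thus $k\le2$, and the number of tokens $s$ is odd.

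*(iii) With one $s$ and at most one $t$, the tokens can be permuted freely.* By (a) and (b), any two tokens on neighbouring sites can be exchanged, except possibly the pair $s,t$. To exchange that pair, bring the two tokens to two neighbours of $x_*$. Let them pass each other using the third neighbour, restore the two charged tokens involved, and retrace the initial moves.

*(iv) There is only one class.* On the square lattice, $M$ and the total number of tokens determine the parity of $k$, and then the number of tokens of each kind. So (iii) finishes the proof.

On the triangular lattice, (iii) and (c) remove the remaining $t$. The sequence $+\to t\to-$ and its reverse transfer two units of $S^3$ between the tokens and any mirror sites able to supply or absorb them. In this way two configurations with the same $M$ can be given the same number of tokens $+$. Next, creating a $t$ at one mirror site and undoing this at another transfers one unit between these sites. This makes the mirror spins agree, and (iii) does the rest.

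In the six-site triangle, both sites of $\Lambda_+$ are adjacent to the mirror. All tokens $t$ are removed directly by (c), which leaves exactly one $s$. This $s$ and the charged tokens can be permuted by (a) and (b). All transfers in (iv) can be made at $x_*$, which is adjacent to both mirror sites.

The Perron–Frobenius theorem now shows that **for $0<M<SN$ the lowest odd state $\phi_1$ is nondegenerate and strictly positive in the mirror basis**.

## 4 Vortices from the lowest doublet

Fix $0<M\le S(N-2)$ and write $\psi=\psi_{M-1}$. The state $\psi$ is the unique lowest even state of its sector. By (7) we may choose its overall sign so that it is nonnegative in the mirror basis. Define

$$u_1(x)=\langle\psi|S^-_x|\phi_1\rangle .$$

This function is real and odd under the mirror. For $x\in\Lambda_+$ we have $2u_1(x)=\langle T^+_x\psi|\phi_1\rangle$, and $T^+_x\psi$ is nonnegative by (6).

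The vector $T^+_x\psi$ is not zero. Indeed, the sector $M$ contains an $S^3$ configuration with $S^3_x=S$ and $S^3_{\bar x}=-S$, and only the term $S^+_x\psi$ contributes to that component. Since $\phi_1$ is strictly positive,

$$u_1(x)>0\qquad\text{for all }x\in\Lambda_+ . \tag{8}$$

This determines the symmetry of $\phi_1$. Being nondegenerate among odd states, it belongs to a single irreducible representation of $D_q$. Suppose this representation were one-dimensional. Then $\phi_1$ and $u_1$ would be invariant under rotation by $2\pi/3$ for $q=3$, or by $\pi$ for $q=4$. Either rotation takes some site of $\Lambda_+$ to the other side of the mirror, which contradicts (8).

So $\phi_1$ has a real partner $\phi_2$, and the pair transforms like $(x_1,x_2)$. The combinations $\phi_\pm=(\phi_1\pm i\phi_2)/\sqrt2$ have $|m|=1$. Conversely, states with $|m|=1$ occur only in copies of this two-dimensional representation, and each copy contains an odd state. Therefore **the lowest level with $|m|=1$ consists of exactly the two states $\phi_\pm$**.

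Put $u_2(x)=\langle\psi|S^-_x|\phi_2\rangle$ and $u=u_1+iu_2$. Regarded as a vector in the plane, $u$ satisfies $u(gx)=g\,u(x)$ for $g\in D_q$. All mirrors are related by rotations, so (8) gives

$$\operatorname{sign}\big(e\cdot u(x)\big)=\operatorname{sign}(e\cdot x) \tag{9}$$

for the normal $e$ of every mirror. Thus $u(x)\neq0$, and $u(x)$ lies in the same open sector as $x$. If $x$ lies on a mirror, then $u(x)$ points exactly along $x$. In the six-site triangle every site lies on a mirror, so (9) proves the directions found numerically in [3].

Now deform the field $x$ into $u(x)$ by linear interpolation. Each bond lies within two adjacent sectors. These form a wedge of opening $2\pi/3$ on the triangular lattice, and an open half-plane on the square lattice. By (9), the interpolated vectors at both ends of the bond stay in this region and do not vanish. They never become antiparallel, so (2) does not change during the deformation. Hence for the field $u$ and **every** closed lattice path,

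$$\nu=\text{winding number of the path about the origin}. \tag{10}$$

The central plaquette has $\nu=1$, and all other plaquettes have $\nu=0$.

Let $\omega$ be the energy of $\phi_\pm$ minus that of $\psi$. Two kinds of state display this pattern.

*(i) Precessing vortex.* For $\chi=(\psi+\phi_-)/\sqrt2$,

$$\langle S^+_x\rangle(t)=\frac{u(x)}{\sqrt8}\,e^{i\omega t}. \tag{11}$$

The pattern precesses rigidly, and (10) holds at all times. If the field term $-\omega S^3_{\rm tot}$ is added to $H$, then $\chi$ is an exact eigenstate. The choice $M=1/2$ covers half-integer $SN$.

*(ii) Planar vortex.* For integer $SN$ and $M=1$, take the lowest-energy form of the ansatz in [3],

$$\chi=\frac{\psi_0}{\sqrt2}+\frac{\phi_-+F\phi_+}{2}.$$

Using $F\psi_0=\psi_0$ and the fact that $\phi_\pm$ are complex conjugates, we find

$$\langle S^+_x\rangle(t)=\tfrac12u(x)\cos\omega t,\qquad\langle S^3_x\rangle(t)=0 . \tag{12}$$

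Again (10) holds at all times, apart from the isolated instants when all expectation values vanish together.

In both cases, interchanging $\phi_+$ and $\phi_-$ gives an antivortex.

## 5 The energy of the vortex states

We now take $SN$ integer, $M=1$ and $J=1$. Then $\omega$ is the excitation energy of the doublet above the ground state $\psi=\psi_0$, whose energy is $E_0$. Brackets denote expectation values in $\psi$. Write

$$\mathcal E(v)=\langle v|H-E_0|v\rangle\ge0 .$$

Every odd vector $v$ with $M=\pm1$ satisfies $\mathcal E(v)\ge\omega\|v\|^2$. Constants $C$ may change from line to line and never depend on the sample.

### (i) A uniform bound for both lattices

For $A=\sum_xa_xS^1_x$ with real $a_x$,

$$2\mathcal E(A\psi)=\langle[A,[H,A]]\rangle=\sum_{\langle xy\rangle}\left\langle(a_x^2+a_y^2)S^2_xS^2_y-2a_xa_yS^3_xS^3_y\right\rangle . \tag{13}$$

Choose $A=S^1_x-S^1_{\bar x}$ for a bond $x\bar x$ of the central plaquette. Then $A\psi$ is odd, and (13) gives $\omega\langle A^2\rangle\le(z+1)S^2$. Moreover,

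$$2\langle A^2\rangle=\langle j(j+1)-\mu^2\rangle\ge1-p,$$

where $p$ is the probability of $j=0$ on this bond.

The state $j=0$ is maximally entangled. Its projectors $P,P'$ on two bonds sharing a site therefore obey $PP'P=(2S+1)^{-2}P$. By rotation symmetry, two such bonds of the central plaquette have the same $p$. Thus $2p\le\|P+P'\|=1+(2S+1)^{-1}$, and restoring $J$ we obtain

$$\omega\le2(z+1)\,S(2S+1)\,J . \tag{14}$$

This proves the finite-energy conjecture of [3].

### (ii) A bound from order on short scales

Suppose $\Lambda_+$ contains $b$ disjoint blocks $B$ of $w$ sites each, and put $V=bw$. Let $o_B=w^{-1}\sum_{x\in B}S^+_x$, and let $\bar o_B$ be its mirror image. Assume that

$$\frac1b\sum_B\langle o_B^\dagger o_B\rangle\ge c_0>0 . \tag{15}$$

Assume also that some real mirror-odd function $f$ equals $1$ on all blocks and satisfies $\sum_{\langle xy\rangle}(f_x-f_y)^2\le D$. We show that, on either lattice,

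$$\omega\le C\left(w^{-1}+V^{-1/2}\right)\qquad\text{for }V\ge V_0, \tag{16}$$

where $C$ and $V_0$ depend only on $S$, $c_0$ and $D$. No correlation between different blocks is assumed.

We may suppose $\omega>0$. Set $\delta^2=(w^{-1}+V^{-1/2})/\omega$. It suffices to bound $\delta$ from below.

Let $p_B=o_B+\bar o_B$ and $d_B=o_B-\bar o_B$. By (13), both $\mathcal E(p_B\psi)$ and $\mathcal E(d_B\psi)$ are at most $C/w$. Since $d_B\psi$ is odd,

$$\|d_B\psi\|\le C\delta . \tag{17}$$

The vector $v=p_B\psi$ is even, has $M=1$, and has bounded norm. Let $G$ be a Hermitian mirror-odd operator that conserves $M$ and satisfies $\|[G,[H,G]]\|\le CV^{-1/2}$. Taylor's formula gives

$$\mathcal E(\cos G\,v)+\mathcal E(\sin G\,v)=\tfrac12\left[\mathcal E(e^{iG}v)+\mathcal E(e^{-iG}v)\right]\le\mathcal E(v)+CV^{-1/2}.$$

The vector $\sin G\,v$ is odd. Hence

$$\|(e^{2iG}-1)v\|=2\|\sin G\,v\|\le C\delta . \tag{18}$$

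We apply this to two generators. Define Hermitian operators $Q,X,Y$ by

$$Q=\sum_xf_xS^3_x,\qquad X+iY=\frac1b\sum_Bo_B^\dagger\bar o_B .$$

Both $Q$ and $Y$ are mirror-odd, and $\|[Q,[H,Q]]\|\le CD$.

The operators $X$ and $Y$ are sums of two-spin terms. The terms containing any given site have total norm at most $C/V$, and only $2V$ sites occur. Consequently

$$\|[Y,[H,Y]]\|,\quad\|[X,Y]\|,\quad\|[X,p_B]\|\ \le\ C/V . \tag{19}$$

So (18) applies to $U=e^{i\theta Q}$ and $U'=e^{i\lambda Y}$, with $\theta=V^{-1/4}$ and $\lambda=V^{1/4}/(8S^2)$. It follows that $W=U'^\dagger U^\dagger U'U$ satisfies $\|(W-1)v\|\le C\delta$.

On the other hand, $U^\dagger YU=Y\cos2\theta+X\sin2\theta$. We use $\|e^{i(A+A')}-e^{iA}e^{iA'}\|\le\frac12\|[A,A']\|$ for Hermitian $A,A'$, together with (19), and obtain

$$W=e^{-i\lambda Y}e^{i\lambda(Y\cos2\theta+X\sin2\theta)}=e^{iX/(4S^2)}+O(V^{-1/4})$$

in operator norm. Since $\|X\|\le4S^2$, this yields

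$$\|Xp_B\psi\|\le C(\delta+V^{-1/4}). \tag{20}$$

Finally let $Z=b^{-1}\sum_Bp_B^\dagger p_B$ and $Z'=b^{-1}\sum_Bd_B^\dagger d_B$, so that $Z=4X+Z'$. Equation (17) gives $\langle Z'\rangle\le C\delta^2$ and $\|Z'\psi\|\le C\delta$. Equations (19) and (20) give $|\langle ZX\rangle|\le C(\delta+V^{-1/4})$. Therefore

$$\langle Z\rangle^2\le\langle Z^2\rangle=4\langle ZX\rangle+\langle ZZ'\rangle\le C(\delta+V^{-1/4}).$$

But (15) implies $\langle Z+Z'\rangle\ge4c_0$. For large $V$ these inequalities force $\delta$ to exceed a positive constant, which proves (16).

### (iii) The square lattice

We verify (15) inside an $L\times L$ square contained in $\Lambda_+$, with $L$ even and large. Let $\rho$ be the restriction of $\psi$ to this square. Let $H_{\rm per}$ be the Hamiltonian of the square with periodic boundaries, and $E_{\rm per}$ its ground-state energy. Cutting and closing the boundary affects only $O(L)$ bonds, so the variational principle gives

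$$\operatorname{tr}\rho H_{\rm per}\le E_{\rm per}+CL . \tag{21}$$

We adapt the argument of [14,15] to states that satisfy only (21).

Let $e$ be the average of $\operatorname{tr}\rho S^1_xS^1_y$ over the bonds of the torus. By spin-rotation symmetry it equals the same average for $S^2$. Let $e_3$ be the average for $S^3$. Then

$$e\ge S^2/2-C/L,\qquad-e_3\le e+C/L . \tag{22}$$

The first inequality follows from (21) and a polarized trial state. The second follows because $H_{\rm per}$ is unitarily equivalent to $-\sum(S^1_xS^1_y-S^3_xS^3_y)$.

Define

$$\hat S_k=\frac1L\sum_xe^{-ikx}S^1_x,\quad g_k=\operatorname{tr}\rho\,\hat S_k^\dagger\hat S_k,\quad\gamma_k=\frac{\cos k_1+\cos k_2}2,\quad\epsilon_k=4(1-\gamma_k).$$

Gaussian domination [13,14] states that, for every real function $h$ on the torus,

$$H_{\rm per}-E_{\rm per}\ge\sum_{\langle xy\rangle}\left[(h_x-h_y)(S^1_x-S^1_y)-\tfrac12(h_x-h_y)^2\right]. \tag{23}$$

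We let $h$ depend on an imprecise measurement of the commuting operators $\hat S_k$, in the manner of IMS localization [19].

Put $\kappa=\kappa_0/L$, where the constant $\kappa_0$ is chosen below. On the set $\mathcal K=\{k:\gamma_k>0,\ \epsilon_k\ge10\kappa\}$ define

$$\alpha_k=\frac{\kappa\gamma_k}{\epsilon_k}\le\frac1{10},\qquad\Gamma_k=\alpha_k\sqrt{\frac{\epsilon_k}{e(1+\gamma_k)}} .$$

For real fields $\xi$ with Fourier support in $\mathcal K$, let

$$\Pi_\xi\propto\exp\Big(-\tfrac14\sum_{k\in\mathcal K}\Gamma_k|\xi_k-\hat S_k|^2\Big),\qquad\int\Pi_\xi^2\,d\xi=1 .$$

Insert $h_k=\alpha_k\xi_k$ into (23), multiply on both sides by $\Pi_\xi$, integrate over $\xi$, and take the expectation in $\rho$. The right-hand side becomes

$$\sum_{k\in\mathcal K}\epsilon_k\left[\alpha_kg_k-\tfrac12\alpha_k^2\left(g_k+\Gamma_k^{-1}\right)\right]. \tag{24}$$

On the left, the integration multiplies the matrix element between $S^1$ configurations $\sigma,\sigma'$ by $\exp(-\frac18\sum_k\Gamma_k|\sigma_k-\sigma'_k|^2)$. This is the same as averaging over rotations of the spins about the 1-axis by Gaussian angles with covariance $\Gamma/4$. The variance and the nearest-neighbour covariance of these angles are

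$$a=\frac1{4L^2}\sum_{\mathcal K}\Gamma_k\le C\kappa,\qquad a'=\frac1{4L^2}\sum_{\mathcal K}\Gamma_k\gamma_k\in[0,a].$$

By (22), the resulting increase of energy is

$$\begin{aligned}
&2L^2\left[(1-e^{-a}\cosh a')\,e-e^{-a}\sinh a'\;e_3\right]\\
&\qquad\le\frac e2\sum_{\mathcal K}\Gamma_k(1+\gamma_k)+C(L^2\kappa^2+L\kappa),
\end{aligned} \tag{25}$$

where $e^{-a}$ denotes the exponential function.

Combine (21), (24) and (25), and divide by $\kappa L^2$. As $L\to\infty$ at fixed $\kappa_0$,

$$\frac{0.95}{L^2}\sum_{\mathcal K}\gamma_kg_k\le\frac{\sqrt e}{2}\,I+\frac C{\kappa_0}+o(1),\qquad
I=\int\frac{d^2k}{(2\pi)^2}\,(\gamma_k)_+\sqrt{\frac{1+\gamma_k}{1-\gamma_k}} .$$

The integral extends over the Brillouin zone and has the known value $I=0.6468$ to four decimals [20]. The sum rule $e=L^{-2}\sum_k\gamma_kg_k$ now gives

$$\frac1{L^2}\sum_{\epsilon_k<10\kappa}g_k\ge\sqrt e\,\big(\sqrt e-0.341\big)-\frac C{\kappa_0}-o(1). \tag{26}$$

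By (22), $\sqrt e\ge0.353$ for every $S\ge1/2$ and large $L$. We fix $\kappa_0$ so large that (26) exceeds $0.003$ for large $L$.

Take square blocks of side $\ell=\lfloor(10\kappa)^{-1/2}\rfloor$. The modes in (26) have $|k|\le\pi/(2\ell)$. For them, the block average of $e^{ikx}$ has modulus at least $\cos(\pi/\sqrt8)>0.4$. Hence the expectation of $(\ell^{-2}\sum_BS^1_x)^2$, averaged over all positions of $B$ on the torus, is bounded below by a positive constant.

Blocks that wrap around the torus form a fraction at most $2\ell/L$ and can be discarded. The others fall into $\ell^2$ families of disjoint blocks, according to their position modulo $\ell$. Since

$$\langle o_B^\dagger o_B\rangle=2\Big\langle\Big(\ell^{-2}\sum_{x\in B}S^1_x\Big)^2\Big\rangle,$$

one of these families satisfies (15). It has $w=\ell^2\ge L/C$ and $V\ge(L-2\ell)^2$.

Suppose now that $\Lambda$ contains the centred $R\times R$ square. Take $L$ to be the largest even integer not exceeding $R/4$, and place the $L\times L$ square at distance at least $L$ from the mirror. Let $f$ decrease linearly from $1$ on this square to $0$ over a distance $L$, and extend it as an odd function. Then $D$ is bounded independently of $L$. Equation (16), together with (14) for small $R$, proves

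$$\omega\le\frac{C_S\,J}{R} \tag{27}$$

for every spin length, with a constant $C_S$ that depends only on $S$.

## 6 Conclusions

The lowest-energy choice in the construction of [3] always produces exactly one vortex. Equations (9)–(12) determine the vorticity of every plaquette at all times, for both lattices and arbitrary spin length and sample size. The energy is uniformly bounded by (14). On the square lattice it vanishes at least as fast as $1/R$, the rate expected from spin-wave theory. A classical vortex, in contrast, has an energy that grows as $\log R$.

These states should not be identified with Kosterlitz–Thouless defects, because their low energy does not come with a guaranteed amplitude. Applying (13) with $a_x=u_1(x)$ and with $a_x=u_2(x)$ gives $\sum_x|u(x)|^2\le CJ/\omega$. If $\omega$ is indeed of order $J/R$ and $N$ is of order $R^2$, the typical amplitude is at most of order $R^{-1/2}$, as for a single magnon.

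Several questions remain open. We have not proved a lower bound on $\omega$. On the triangular lattice, (14) is unconditional, but our proof that $\omega\to0$ requires the block order (15), which we have established only on the square lattice. Finally, the sign rule is specific to the XY point considered in [3], and it does not extend as it stands to an additional $S^3S^3$ exchange.
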